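# A short computation of the Bredon cohomology ring of real quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos and Lima-Filho gave a presentation of the bigraded Bredon cohomology ring of a smooth real quadric. We give a short computation of this ring. For anisotropic quadrics, generation follows from the unimodularity of a Gram matrix, and completeness of the relations follows from a dimension count. For isotropic quadrics, the products come from one divisor and one transverse intersection. The original presentation is false as printed when the quadric has a real point. We prove a corrected presentation, with the same generators and in the same generality.

## 1. The theorem

Let $G=\mathrm{Gal}(\mathbb C/\mathbb R)$. We identify a real variety $M$ with the $G$-space of its complex points and write $H(M)=\bigoplus_{p,q}H^{p,q}(M;\underline{\mathbb Z})$. The bidegree $(p,q)$ stands for $(p-q)+q\sigma$, where $\sigma$ is the sign representation.

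By [Du, Thm. 2.8], the ring $\mathcal B=H(\mathrm{pt})$ is the direct sum of the cyclic groups generated by:

- the monomials $\varepsilon^i\tau^a$ for $i,a\ge0$, where $|\varepsilon|=(1,1)$, $|\tau|=(0,2)$ and $2\varepsilon=0$;
- elements $2\tau^{-a}$ of infinite order and bidegree $(0,-2a)$, for $a\ge1$;
- elements $\theta_{p,q}$ of order two and bidegree $(p,q)$, for $p\le0$ and $p-q\ge3$ odd.

Put $\theta_{p,q}=0$ for all other $(p,q)$. Then $\varepsilon\theta_{p,q}=\theta_{p+1,q+1}$ for $p\le 0$. Inverting $\tau$ in $\mathcal B$ gives $\mathcal A=\mathbb Z[\varepsilon,\tau^{\pm1}]/(2\varepsilon)$.

Let $X$ be the quadric of a nondegenerate real quadratic form of rank $n+2$ and Witt index $s$, with $n\ge2s$. Write
$$n=2m-\delta\quad(\delta\in\{0,1\}),\qquad k=m-s,\qquad d=n-2s=2k-\delta .$$
Take variables of bidegrees
$$|h|=(2,1),\quad |x|=(d,-1),\quad |y|=(0,-2),\quad |\eta|=(2(n-s+1),\,n-s+1),$$
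and put $S=\mathcal B[h,x,y]$ and $S_s=\mathcal B[h]+h^sS$. Set
$$f_i=\sum_{a+2b=i}\binom{a+b}{b}\varepsilon^{2a+1}\tau^bh^{2b},\qquad f_{-1}=0 .$$
Let $J\subset S$ be the ideal generated by
$$g_1=f_k,\qquad g_2=\varepsilon^{1-\delta}\tau^kx-h^{1-\delta}f_{k-1},\qquad g_3=hx,$$
$$g_4=h^{2k}-(1-\delta)(-1)^m\tau^{k+1}x^2,\qquad g_5=\tau y-1 .$$
Let $C_i=\frac1{i+1}\binom{2i}{i}$ denote the Catalan numbers.

**Theorem.** *There is a unique $\mathcal B$-linear map $I:S\to\mathcal B$ that vanishes on $J$ and satisfies, for $a\ge0$ and $1\le i\le d$,*
$$I(y^ah^d)=2\tau^{-a},\qquad I(y^ah^{d-i})=C_i\,\theta_{-2i,\,-i-2a},\qquad I(y^ax)=\theta_{-d,\,-d-1-2a}.\tag{1}$$
*Define a $\mathcal B$-linear map $\lambda:S\to\mathcal B[h]$ by*
$$\lambda(x^ey^a)=0,\qquad \lambda(hP)=h\lambda(P)+I(P).$$
*Then the bigraded $\mathcal B$-algebra $H(X)$ is the quotient of $S_s[\eta]/(\eta^2)$ by the relations*
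$$h^sP\,\eta=0\quad(P\in S),\qquad\qquad h^sP=\lambda(P)\,\eta\quad(P\in J).\tag{2}$$
*Here $h$ is the hyperplane class and $\eta$ is the class of a real linear subspace $\mathbb P^{s-1}\subset X$.*

For example, $h^{d+1}\in J$ and $\lambda(h^{d+1})=2$, so $h^{n-s+1}=2\eta$.

For $s=0$ the theorem says that $H(X)=\mathcal A[h,x]/(g_1,\dots,g_4)$. If $n$ is also odd, $g_2$ eliminates $x$ and leaves $\mathcal A[h]/(f_m,hf_{m-1},h^{2m})$. These are exactly the presentations in Theorem B of dos Santos and Lima-Filho [DL].

### Relation to the printed statement

The general case is a corrected form of their main result, [DL, Theorem A]. All references are to the arXiv version, the only one I have consulted.

Theorem A has two evident misprints: $|x|=(n,-1)$ for $(d,-1)$, and $\delta$ for $1-\delta$ in $g_4$. It also has the sign $(-1)^{m-s}$ in $g_4$, where we have $(-1)^m$. The main difference is that, in place of the second family in (2), it imposes
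$$h^{n-s+1}=2\eta\qquad\text{and}\qquad h^sS\cdot(J\cap S_s)=0 .$$

**These printed relations are false for every $s\ge1$**, whether or not the misprints are fixed. Whatever the integer coefficient of $\tau^{k+1}x^2$ in $g_4$, we have $2h^{d+1}\in J$. For even $d$ this follows from $hg_4$ and $g_3$. For odd $d$ it follows from $2g_4$ and $2g_2=2\tau^kx$. The printed relations therefore give $2h^{n-s+1}=0$, and hence $2h^n=0$. But $h^n$ has infinite order, since $X$ has degree two.

The $\theta$-terms in the correction are also needed. For $n=2$ and $s=1$, Proposition 3 below shows that $H^{2,-2}(X)$ is infinite cyclic, generated by $hxy$, and that $h\cdot hxy=\theta_{0,-3}\,\eta\ne0$.

### Previous work and what is new

The only treatment of general $s$ that I know is [DL]. For $s=0$, Wendt's computation of the Chow–Witt rings of Grassmannians [W], combined with the real cycle class map [HWXZ], gives another description by heavier methods. Yagita [Y] uses Rost motives to compute even-degree $2$-adic étale cohomology of anisotropic quadrics.

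Besides the correction, the new contribution is the proof. It replaces each of the three main parts of the argument in [DL].

| Task | In [DL] | Here |
|---|---|---|
| Generators for $s=0$ | A descent spectral sequence and the Galois action on the Chow ring (§§3, 5) | A Gram matrix of determinant $\pm1$ |
| Completeness of the relations for $s=0$ | Comparison of ideals in several auxiliary rings (§§4, 5) | One dimension count |
| The case $s>0$ | Karpenko's motivic decomposition, Bredon homology, and products computed case by case (§6) | Two Gysin sequences and two uniform product formulas |

From [DL] I take the generators, the polynomials $f_i$ and $g_i$, the idea of checking relations in singular and mod 2 cohomology, and a variant of their map $j_\dagger$. The shape of the additive decomposition goes back to Rost. The parity observation in Step 2 below is familiar from the study of cycles on anisotropic quadrics; see [EKM]. No result of [DL] is assumed.

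## 2. Standard facts

**(F1)** The cofibration $G_+\to S^0\to S^\sigma$ gives an exact sequence
$$H^{p-1,q-1}(M)\xrightarrow{\varepsilon}H^{p,q}(M)\xrightarrow{\varphi}H^p_{\rm sing}(M;\mathbb Z)\xrightarrow{\rm tr}H^{p,q-1}(M)\xrightarrow{\varepsilon}H^{p+1,q}(M).$$
The forgetful map $\varphi$ is multiplicative, and $\varphi(\tau)=1$.

If $G$ acts freely, then $H^{p,q}(M)=H^p(M/G;\mathbb Z(q))$, compatibly with products. Here $\mathbb Z(q)$ is the $q$-th power of the sign local system. In this case $\tau$ acts by the identification $\mathbb Z(q)=\mathbb Z(q+2)$, and $\varepsilon$ reduces mod 2 to the class of the double cover.

**(F2)** Real vector bundles, in Atiyah's sense, have Thom classes, and $H$ is an oriented cohomology theory on smooth real varieties. See [HV, §4], and [NZ, §2] for the formalism. We use the following consequences.

- A projective morphism of codimension $c$ has a Pontryagin–Thom push-forward of bidegree $(2c,c)$. Push-forwards are functorial, commute with $\varphi$, and satisfy the projection formula and transverse base change. For $G=\operatorname{Spec}\mathbb C\to\mathrm{pt}$ the push-forward is the transfer.
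- A smooth closed subvariety $Z\subset M$ gives a long exact Gysin sequence $\cdots\to H(Z)\to H(M)\to H(M\smallsetminus Z)\to\cdots$.
- The class $c_1$ of a line bundle is its Euler class, and it is additive in tensor products. A transverse common zero locus of sections of line bundles has as its class the product of their first Chern classes.
- $H(\mathbb P^{s-1})=\mathcal B[h]/(h^s)$.

**(F3)** A smooth complex quadric of dimension $d=2k-\delta$ is paved by $\nu=d+2-\delta$ affine cells. Its integral singular cohomology is therefore free of rank $\nu$ and lies in even degrees. The mod 2 cohomology of $\mathrm{Gr}_2(\mathbb R^{d+2})$ has dimension $\binom{d+2}2$, the number of Schubert cells. The Plücker degree of $\mathrm{Gr}_2(\mathbb C^{i+2})$ is $C_i$ [EH, Ch. 4]. We also use the basic properties of characteristic classes [MS].

Homogeneous classes in $H(M)$ commute up to sign, and the sign is $+$ when both have even first degree. All classes of odd first degree that occur below are killed by 2, so no commutation signs arise.

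## 3. The anisotropic quadric

Let $Y=\{z\cdot z=0\}\subset\mathbb P^{d+1}$. Sending $[z]$ to the plane with ordered basis $(\operatorname{Re}z,\operatorname{Im}z)$ identifies $Y$ with the space of oriented planes in $\mathbb R^{d+2}$. Conjugation reverses the orientation, so $G$ acts freely with quotient $\Gamma=\mathrm{Gr}_2(\mathbb R^{d+2})$.

Let $E$ be the tautological plane bundle on $\Gamma$, and put $w_i=w_i(E)$ and $\bar w_i=w_i(E^\perp)$. The orientation system of $E$ is $\mathbb Z(1)$. An orientation of $\mathbb R^{d+2}$ identifies that of $E^\perp$ with $\mathbb Z(-1)$. Taking real parts identifies $\mathcal O(-1)/G$ with $E$, so $h$ is, up to sign, the twisted Euler class $e(E)$. Define
$$x=e(E^\perp)\in H^{d,-1}(Y).$$
For $d=0$ this means a generator of $H^{0,-1}(Y)\cong\mathbb Z$.

The classes $\varepsilon,h,x$ reduce mod 2 to $w_1,w_2,\bar w_d$. By naturality, every $\rho\in O(d+2)$ satisfies
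$$\rho^*h=h,\qquad \rho^*x=(\det\rho)\,x.\tag{3}$$

Let $J_0\subset S$ be defined like $J$, but with $(-1)^k$ in place of $(-1)^m$. In this section, $g_4$ denotes the generator with this sign.

**Proposition 1.** *The classes $h$, $x$ and $y=\tau^{-1}$ give an isomorphism $S/J_0\cong H(Y)$.*

*Proof.* If $d=0$, both sides are $\mathbb Z[x^{\pm1}]$ with $\tau=x^{-2}$. Assume $d\ge1$.

On both sides $\tau$ is a unit of bidegree $(0,2)$. We may therefore set $\tau=1$ and read the second degree mod 2. We have to compare
$$R=\mathbb Z[\varepsilon,h,x]/(2\varepsilon,g_1,g_2,g_3,g_4)\qquad\text{and}\qquad T=H^*(\Gamma;\mathbb Z)\oplus H^*(\Gamma;\mathbb Z(1)).$$

The map $\varphi$ sends the two summands of $T$ into the two eigenspaces of conjugation on the torsion-free group $H^*_{\rm sing}(Y;\mathbb Z)$. So (F1) gives $\ker\varphi=\varepsilon T$. This is the torsion subgroup of $T$, and it is killed by 2.

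It follows that a homogeneous class $\alpha$ vanishes if both $\varphi(\alpha)$ and its mod 2 reduction vanish. Indeed, in that case $\alpha=2\beta$ with $\varphi(\beta)=0$.

**Step 1: the relations hold.** We have
$$w(E^\perp)=\frac1{1+w_1+w_2}=\frac{1+w_1+w_2}{1+w_1^2+w_2^2}.$$
The odd-degree part of this is $w_1/(1+w_1^2+w_2^2)$, so $f_i$ reduces to $\bar w_{2i+1}$.

Hence $g_1$ reduces to $\bar w_{2k+1}$, which is zero because $E^\perp$ has rank $d<2k+1$. For odd $d$, the class $g_2$ reduces to $\bar w_d+\bar w_d=0$. For even $d$, it reduces to $w_1\bar w_d+w_2\bar w_{d-1}=\bar w_{d+1}=0$. Both $g_1$ and $g_2$ have odd degree, so $\varphi$ kills them as well. Thus they vanish in $T$.

Next, $g_3=\pm e(E\oplus E^\perp)=0$.

For odd $d$, we have $g_4=h^{d+1}=0$ because $\dim\Gamma=2d$. For even $d$, the class $g_4$ lies in $H^{2d}(\Gamma;\mathbb Z)$. This group is torsion-free, since conjugation preserves the orientation of $Y$. So it suffices to compute in $H^*_{\rm sing}(Y;\mathbb Z)$. There the total Pontryagin class of $E^\perp$ is $(1+h^2)^{-1}$, and hence $x^2=p_k(E^\perp)=(-1)^kh^{2k}$.

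We obtain a ring map $R\to T$.

**Step 2: the map is onto.** Since $Y\to\Gamma$ is a double cover, every class pulled back from $\Gamma$ takes an even value on $[Y]$. Therefore
$$(\alpha,\beta)=\tfrac12\langle\varphi(\alpha\beta),[Y]\rangle$$
is an integer-valued bilinear form on $T/\varepsilon T\cong\varphi(T)$, which is a free abelian group of rank at most $\nu$. Consider the $\nu$ classes
$$1,\ h,\ \dots,\ h^d,\qquad\text{together with $x$ if $d$ is even}.\tag{4}$$
Their only nonzero pairings are $(h^i,h^{d-i})=1$ and $(x,x)=(-1)^k$. So their Gram determinant is $\pm1$.

They are therefore independent and span a subgroup of finite index. The square of this index divides the Gram determinant, so (4) is a basis of $T/\varepsilon T$. As $\varepsilon$ is nilpotent in $T$, the map $R\to T$ is onto.

**Step 3: the map is injective.** By $g_2$, $g_3$ and $g_4$, the monomials (4) span $R/\varepsilon R$. So the kernel lies in $\varepsilon R$. Since $\varepsilon R\to\varepsilon T$ is onto, it suffices to show that $\dim_{\mathbb F_2}\varepsilon R\le N$, where $N=\dim_{\mathbb F_2}\varepsilon T$.

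We have $T\cong\mathbb Z^\nu\oplus(\mathbb Z/2)^N$. The universal coefficient theorem, applied to both summands of $T$, gives $\nu+2N=2\binom{d+2}2$. Thus
$$N=2k(k+1-\delta).$$

Write $f_i=\varepsilon F_i$, where $F_i\in\mathbb F_2[\varepsilon,h]$ is the part of degree $2i$ of $1/(1+\varepsilon^2+h^2)$. Here $\varepsilon$ has degree 1 and $h$ has degree 2. We have $F_0=1$, $F_i\equiv\varepsilon^{2i}\pmod h$ and $F_i=\varepsilon^2F_{i-1}+h^2F_{i-2}$. By induction, $F_k$ is coprime to $h$ and to $F_{k-1}$.

By $g_2$, the $\mathbb F_2[\varepsilon,h]$-module $\varepsilon R$ is generated by $\varepsilon$. This generator is killed by $F_k$, because of $g_1$. It is also killed by $h^{2-\delta}F_{k-1}$, because of $hg_2$ and $g_3$. These two polynomials are coprime, so they form a regular sequence. The quotient of $\mathbb F_2[\varepsilon,h]$ by them has Hilbert series
$$\frac{(1-t^{2k})(1-t^{2(k+1-\delta)})}{(1-t)(1-t^2)}.$$
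Its value at $t=1$ is $2k(k+1-\delta)=N$, as required. ∎

Let $\int:H(Y)\to\mathcal B$ be the push-forward to a point. It is $\mathcal B$-linear of bidegree $(-2d,-d)$.

**Lemma 2.** *The values of $\int$ on $\tau^{-a}h^d$, $\tau^{-a}h^{d-i}$ and $\tau^{-a}x$ are those listed in (1).*

*Proof.* The first value lies in $\mathcal B^{0,-2a}$, on which $\varphi$ is injective. It equals $2\tau^{-a}$ because $Y$ has degree two.

Each of the other values $\int\alpha$ lies in a group generated by some $\theta_{p,q}$. We may assume $\theta_{p,q}\neq0$, so that $p\le0$. We claim that
$$\textstyle\int\alpha=\langle w_1^{-p}\,(\alpha\bmod 2),[\Gamma]\rangle\,\theta_{p,q}.$$
Multiplication by $\varepsilon^{-p}$ is injective on this group, so it suffices to treat $p=0$.

In that case the transfer maps onto $\mathcal B^{0,q}=\mathbb Z/2$, by (F1) and the vanishing of $\mathcal B^{1,q+1}$. The map $G\to\mathrm{pt}$ factors through $Y$, so $\int:H^{2d}(\Gamma;\mathbb Z(d+q))\to\mathbb Z/2$ is also onto. Its source is cyclic, generated by the class of a point. So this map is evaluation mod 2 on $[\Gamma]$, which proves the claim.

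The class $w_2^{d-i}$ is dual to $\mathrm{Gr}_2(\mathbb R^{i+2})\subset\Gamma$, and $w_1$ is the Plücker hyperplane class. Hence $\langle w_1^{2i}w_2^{d-i},[\Gamma]\rangle=C_i \bmod 2$. The class $\bar w_d$ is dual to the $\mathbb{RP}^d$ of planes containing a fixed line. Hence $\langle w_1^d\bar w_d,[\Gamma]\rangle=1$. ∎

## 4. Products in the isotropic case

Let $s\ge1$. Choose real coordinates in which
$$X=\{[u:z:v]\ :\ z\cdot z=u\cdot v\},\qquad u,v\in\mathbb C^s,\quad z\in\mathbb C^{d+2}.$$
Inside $X$ we have the subvarieties
$$L=\{z=v=0\},\qquad L'=\{u=z=0\},\qquad Y=\{u=v=0\},\qquad Z=\{v=0\}.$$
Both $L$ and $L'$ are copies of $\mathbb P^{s-1}$, and $Z$ is the cone over $Y$ with vertex $L$. This cone is resolved by the $\mathbb P^s$-bundle
$$W=\{([z],\ell)\in Y\times X:\ \ell\subset\mathbb C^s\oplus\mathbb Cz\oplus0\},$$
with projections $\pi:W\to Y$ and $\mu:W\to X$. The map $\mu$ has image $Z$ and is an isomorphism over $Z\smallsetminus L$. Put
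$$\eta=[L],\qquad j=\mu_*\pi^*:H(Y)\to H(X).$$
The map $j$ is $\mathcal B$-linear of bidegree $(2s,s)$. Fix an involution $\rho\in O(d+2)$ of determinant $(-1)^s$.

**Proposition 3.**

(a) *Every element of $H(X)$ is uniquely of the form $A+j(\alpha)+B\eta$, where $\alpha\in H(Y)$ and $A,B\in\mathcal B[h]$ have degree less than $s$ in $h$. Moreover, $j(1)=h^s$.*

(b) $h\,j(\alpha)=j(h\alpha)+(\int\alpha)\,\eta$.

(c) $\eta^2=\eta\,j(\alpha)=0$, *and* $j(\alpha)\,j(\beta)=h^s\,j(\alpha\cdot\rho^*\beta)$.

*Proof.* (a) Let $U=X\smallsetminus L$. The equations $v=0$ cut out $Z\smallsetminus L$ transversally in $U$, and $Z\smallsetminus L$ is a vector bundle over $Y$. Its complement $X\smallsetminus Z$ deformation retracts equivariantly onto $L'$, by $[t^2u:tz:v]$ for $0\le t\le1$. So the Gysin sequence reads
$$\cdots\to H(Y)\xrightarrow{\ \alpha\,\mapsto\, j(\alpha)|_U\ }H(U)\longrightarrow\mathcal B[h]/(h^s)\to\cdots .$$
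The second map is onto, so the first is injective. Hence each element of $H(U)$ is uniquely of the form $(A+j(\alpha))|_U$.

In particular, $H(X)\to H(U)$ is onto. The Gysin sequence of $L\subset X$ then identifies its kernel with $H(L)=\mathcal B[h]/(h^s)$, via $B\mapsto B\eta$. This proves the first assertion.

By transversality, $j(1)-h^s$ lies in this kernel. The kernel is zero in bidegree $(2s,s)$, because $n-s+1>s$ and $\mathcal B^{-2r,-r}=0$ for $r>0$.

(b) Projection to the $z$-coordinates is a map $\mu^*\mathcal O(-1)\to\pi^*\mathcal O(-1)$ of line bundles on $W$. It vanishes transversally along $D=Y\times L$, so $[D]=\mu^*h-\pi^*h$. Therefore
$$h\,j(\alpha)-j(h\alpha)=\mu_*([D]\,\pi^*\alpha).$$
The right side is the push-forward of $\alpha\times1$ along $Y\times L\to L\subset X$. By base change, this is $(\int\alpha)\eta$.

(c) Consider the involution $\gamma(u,z,v)=(v,\rho z,u)$. The quadratic form equals
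$$z\cdot z+\tfrac14(u-v)\cdot(u-v)-\tfrac14(u+v)\cdot(u+v).$$
The map $\gamma$ fixes $u+v$ and acts on $(z,u-v)$ by an element of the connected group $SO(d+2+s)$. So $\gamma$ is equivariantly homotopic to the identity of $X$. Hence
$$\eta=[L'],\qquad j(\beta)=(\gamma\mu)_*\pi^*\beta .$$
Since $L'$ is disjoint from $Z$, which contains $L$, we get $\eta^2=\eta\,j(\alpha)=0$.

The images $Z=\{v=0\}$ and $\gamma Z=\{u=0\}$ meet transversally along $Y$. The maps $\mu$ and $\gamma\mu$ are embeddings over a neighbourhood of $Y$. Writing $\iota:Y\to X$ for the inclusion, we obtain
$$j(\alpha)\,j(\beta)=\iota_*(\alpha\cdot\rho^*\beta).$$
The case $\beta=1$ shows that $\iota_*\alpha=h^sj(\alpha)$ for every $\alpha$. This gives the stated formula. ∎

## 5. Proof of the theorem

**The map $I$.** Let $\kappa:S\to H(Y)$ be the $\mathcal B[h,y]$-linear map with
$$\kappa(x^e)=(-1)^{s\lfloor e/2\rfloor}x^e,$$
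where $y$ acts on $H(Y)$ as $\tau^{-1}$.

The same sign change, viewed as an automorphism of the $\mathcal B[h,y]$-module $S$, carries $J$ onto $J_0$. Indeed, it takes each $x^eg_i$ to plus or minus the corresponding element of $J_0$. For $g_2$ this holds because $2f_{k-1}=0$. For $g_4$ it holds because $(-1)^{m+s}=(-1)^k$. For the other generators it is immediate.

By Proposition 1, $\kappa$ is therefore onto with kernel $J$. By Lemma 2, the map $I=\int\circ\,\kappa$ satisfies (1). It is unique because the monomials in (1) span $S/J$ over $\mathcal B$.

For $s=0$ the relations (2) say that $\eta=0$ and $J=0$, so the theorem is Proposition 1. Now let $s\ge1$.

**The homomorphism.** The ring $S_s$ is a free $\mathcal B[h]$-module on $1$ and the elements $h^sM$, where $M=x^ey^a\ne1$. Define a $\mathcal B[h]$-linear map $\Psi:S_s\to H(X)$ by
$$\Psi(1)=1,\qquad\Psi(h^sM)=j(\kappa M).$$
The second formula also holds for $M=1$, since $j(1)=h^s$.

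To see that $\Psi$ is multiplicative, take $M=x^ey^a$ and $M'=x^{e'}y^{a'}$. After exchanging them if necessary, either $e'$ is even or both $e$ and $e'$ are odd. In both cases (3) gives $\kappa M\cdot\rho^*\kappa M'=\kappa(MM')$. By Proposition 3(c),
$$\Psi(h^sM)\,\Psi(h^sM')=h^sj(\kappa(MM'))=\Psi(h^{2s}MM').$$
Sending $\eta$ to $[L]$ extends $\Psi$ to a map of bigraded $\mathcal B$-algebras $S_s[\eta]/(\eta^2)\to H(X)$. By Proposition 3(c) again, this map kills $h^sS\eta$.

**Image and kernel.** For all $P\in S$ we have
$$\Psi(h^sP)=j(\kappa P)+\lambda(P)\,\eta .$$
For $P=x^ey^a$ this is the definition of $\Psi$, and Proposition 3(b) carries it from $P$ to $hP$. In particular, all the relations (2) hold in $H(X)$.

Modulo $h^sS\eta$, every element of $S_s[\eta]/(\eta^2)$ has the form $A+h^sP+B\eta$, where $P\in S$ and $A,B\in\mathcal B[h]$ have degree less than $s$. Its image is
$$A+j(\kappa P)+(B+\lambda(P))\,\eta .$$
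By Proposition 3(a), $\Psi$ is onto. By the same proposition, this image vanishes exactly when $A=0$, $P\in J$ and $B\equiv-\lambda(P)\pmod{h^s}$. In that case the element equals $h^sP-\lambda(P)\eta$ modulo $h^sS\eta$. So the relations (2) generate the kernel. ∎
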